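\documentclass[12pt]{amsart}
\usepackage{amssymb,amsthm,amsmath}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\OO}{\mathcal O}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\C}{\mathbb C}
\newcommand{\HH}{\mathbb H}
\newcommand{\fm}{\mathfrak m}
\newcommand{\fn}{\mathfrak n}
\newcommand{\fd}{\mathfrak d}
\newcommand{\ft}{\mathfrak t}
\newcommand{\fp}{\mathfrak p}
\newcommand{\Nm}{\operatorname{N}}
\newcommand{\vol}{\operatorname{vol}}
\newcommand{\ord}{\operatorname{ord}}
\newcommand{\GL}{\operatorname{GL}}
\newcommand{\SL}{\operatorname{SL}}
\newcommand{\PGL}{\operatorname{PGL}}
\newcommand{\PSL}{\operatorname{PSL}}

\begin{document}

\title{A valence inequality for Hilbert modular forms}
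\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that the orders of vanishing at the cusps of a non-zero Hilbert modular form over a totally real field of degree $n$ add up to at most $64(n+6)^2$ times the leading term of the dimension formula. In every degree, this gives a Hecke bound (a Sturm bound over $\C$) of the optimal order of magnitude, simultaneously in the weight, the level and the discriminant. The proof applies the Rankin--Selberg method to a small power of the Petersson norm.
\end{abstract}

\maketitle

\section{Introduction}

A non-zero modular form $f$ of weight $k$ for a subgroup $\Gamma$ of finite index in $\PSL_2(\Z)$ cannot vanish too much at the cusps. The valence formula gives
\begin{equation}\label{eq:classical}
\sum_{c}\ord_c(f)\le \frac{k}{4\pi}\vol(\Gamma\backslash\HH).
\end{equation}
The right hand side is the leading term of the dimension of the space. So a form is determined by about as many initial Fourier coefficients as linear algebra requires. This is Hecke's bound, and Sturm \cite{St} showed that it persists modulo a prime.

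The zeros of a Hilbert modular form are not isolated, and they cannot be counted in this way. How many coefficients determine such a form? The classical answer combines reduction theory with the maximum principle (see \cite[Chapter III]{Si}). Baba, Chakraborty and Petridis \cite{BCP} gave a spectral argument based on a Rayleigh quotient. Takai \cite{Ta} obtained a bound, valid also for congruences, from ample line bundles on toroidal compactifications. For real quadratic fields, Burgos Gil and Pacetti \cite{BP} constructed explicit determining sets, again also for congruences, by intersecting with a nef divisor. These bounds depend on the field through a fundamental domain or a resolution of the cusps. As far as we know, none of them is of the size of the dimension uniformly in the field.

We prove an analogue of (\ref{eq:classical}) for all totally real fields, all weights and all arithmetic groups. It loses only a factor quadratic in the degree. Thus, over $\C$, the question is answered in each degree up to a constant.

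Here is the precise statement. Let $F\subset\R^n$ be a totally real field of degree $n\ge2$, with ring of integers $\OO$. Vectors are multiplied coordinatewise, and $\Nm x=x_1\cdots x_n$. Let $\Gamma\subset\PGL_2^+(F)$ be commensurable with $\PSL_2(\OO)$, and give $X=\Gamma\backslash\HH^n$ the measure $d\mu=\prod_j y_j^{-2}dx_jdy_j$. For a weight $k=(k_1,\dots,k_n)$ with all $k_j>0$, put
$$
d_k(\Gamma)=\frac{k_1\cdots k_n}{(4\pi)^n}\vol(X).
$$
Let $f\ne0$ be a modular form of weight $k$ for $\Gamma$, possibly with a multiplier (see Section \ref{sect:setup}). When a cusp $c$ is moved to infinity, its stabilizer becomes an extension of a group $U_c$ of totally positive units by a lattice $M_c$ of translations, and $f$ has a Fourier expansion with coefficients $a_c(\nu)$. Define
$$
\Omega_c(f)=\Big\{\xi\in\R_{>0}^n:\ a_c(\nu)=0\text{ whenever }\frac{\nu_1}{\xi_1}+\dots+\frac{\nu_n}{\xi_n}<n\Big\}
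$$
and, using Lebesgue measure,
$$
\ord_c(f)=\vol(\R^n/M_c)\,\vol\big(U_c\backslash\Omega_c(f)\big).
$$
For $n=1$ this definition gives the usual order in the local parameter. We write
$$
C_n=64(n+6)^2.
$$

\begin{theorem}[Valence inequality]\label{theo:valence}
Every non-zero modular form $f$ of weight $k$ for $\Gamma$ satisfies
$$
\sum_c\ord_c(f)\le C_n\,d_k(\Gamma),
$$
where $c$ runs over the cusps of $X$.
\end{theorem}

To turn this into a bound for the first non-zero coefficient, let
$$
w_c=\vol(\R^n/M_c)\,\vol\big(U_c\backslash\{\xi\in\R_{>0}^n:\Nm\xi\le1\}\big).
$$
Modulo $U_c$, the dual lattice of $M_c$ has asymptotically $w_cT$ totally positive elements of norm at most $T$.

\begin{theorem}[Hecke bound]\label{theo:Hecke}
Let $c$ be a cusp of $X$.
\begin{enumerate}
\item A modular form of weight $k$ for $\Gamma$ is zero if $a_c(\nu)=0$ for all $\nu$ with $0\le\Nm\nu\le C_nd_k(\Gamma)/w_c$.
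\item Let $\epsilon>0$. In every sufficiently large even parallel weight $k$, there is a non-zero cusp form for $\Gamma$ with $a_c(\nu)=0$ for all $\nu$ with $\Nm\nu\le(1-\epsilon)d_k(\Gamma)/w_c$.
\end{enumerate}
\end{theorem}

Let $\nu(f)$ be an exponent of least norm occurring in the expansion of $f$ at $c$. The ratio $(\Nm\nu(f))^{1/n}/k$, for $f$ of parallel weight $k$, plays the role of the inverse of the slope. Theorem \ref{theo:Hecke} determines its supremum asymptotically in the degree:
$$
\sup_{k,\ f\neq 0}\frac{(\Nm\nu(f))^{1/n}}{k}=\frac1{4\pi}\Big(\frac{\vol(X)}{w_c}\Big)^{1/n}\Big(1+O\Big(\frac{\log n}{n}\Big)\Big),
$$
with an absolute implied constant.

For the spaces used in computations the bound has a closed form. Let $D$, $h$ and $R$ be the discriminant, class number and regulator of $F$. Let $S_k(\fn,\psi)$ be the space of adelic cusp forms of integral weight $k$, level $\fn$ and finite order character $\psi$, with coefficients $c(\fm,\mathbf f)$ and Hecke operators $T(\fm)$ as in \cite{Sh}. Put $\iota(\fn)=\Nm\fn\prod_{\fp|\fn}(1+\Nm\fp^{-1})$.

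\begin{theorem}\label{theo:adelic}
Let
$$
B=C_n\,\frac{|\zeta_F(-1)|\sqrt D}{4^{n-1}R}\,k_1\cdots k_n\,\iota(\fn).
$$
A form $\mathbf f\in S_k(\fn,\psi)$ is determined by the $c(\fm,\mathbf f)$ with $\Nm\fm\le B$, and the $T(\fm)$ with $\Nm\fm\le B$ span the Hecke algebra of $S_k(\fn,\psi)$ over $\C$. The number of these ideals is
$$
O_n\big(hD^{3/2}\,k_1\cdots k_n\,\iota(\fn)\big).
$$
\end{theorem}

The main term of $\dim S_k(\fn,\psi)$ is $2^{1-n}h|\zeta_F(-1)|\iota(\fn)\prod_j(k_j-1)$, which has the same order when all $k_j\ge2$. For $n=1$ the expression $B/C_n$ is Sturm's $k\,\iota(\fn)/12$.

\begin{remark}
Take $h=1$, level one and parallel weight. Reduction theory places a maximum of the Petersson norm at a point with $\Nm y\gg_n1/D$, and the classical argument gives the bound $O_n(k^nD^2)$ for $\Nm\fm$. Theorem \ref{theo:adelic} gives $O_n(k^nD^2/R)$. By the Brauer--Siegel theorem, the saving $R$ is $D^{1/2+o(1)}$.
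\end{remark}

The classical argument needs cusp neighborhoods large enough to contain the point where the Petersson norm $\|f\|$ is maximal. We use much smaller neighborhoods, which cover only most of $X$. This requires three estimates. The first says that cusp neighborhoods of large total volume cover $X$ almost evenly. For a family $\varphi=(\varphi_c)$ of functions of $y$ at the cusps, let $E_\varphi$ be the incomplete Eisenstein series (\ref{eq:incomplete}), and let $\mu_c$ be the measure (\ref{eq:muc}). It is enough to work with the principal congruence subgroups $\Gamma(q)$, where $q\ge3$ is a rational integer.

\begin{theorem}[Second moment]\label{theo:variance}
Let $\Gamma=\Gamma(q)$, and let each $\varphi_c$ be integrable and square integrable for $\mu_c$. Then
$$
\int_X|E_\varphi|^2d\mu\le\frac1{\vol(X)}\Big|\sum_c\int\varphi_c\,d\mu_c\Big|^2+2\sum_c\int|\varphi_c|^2d\mu_c .
$$
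\end{theorem}

This is an inequality in the style of Rogers \cite{Ro}, and it is a standard consequence of the inner product formula for Eisenstein series. The second estimate says that a small power of $\|f\|$ cannot concentrate on the part of $X$ which is badly covered.

\begin{theorem}[Small powers]\label{theo:power}
Let $f$ be a cusp form of weight $k$ for $\Gamma(q)$, and let $\alpha=3/(8\min_jk_j)$. Then
$$
\vol(X)\int_X\|f\|^{2\alpha}d\mu\le2\Big(\int_X\|f\|^\alpha d\mu\Big)^2 .
$$
\end{theorem}

It comes from comparing the Rayleigh quotient of $\|f\|^\alpha$ with the spectral gap. A spectral gap is used for a holomorphic problem in a similar spirit in the gonality bounds of Li--Yau \cite{LY} and Abramovich \cite{Ab}.

The third estimate, Proposition \ref{prop:decay}, says that the horospherical means of $\|f\|^\alpha$ decrease towards a cusp at which $f$ vanishes to high order. It is an averaged form of the maximum principle on a half-plane running into the cusp. That device is classical; see \cite{PY} and \cite{BG} for its use with Siegel modular forms. If $\sum_c\ord_c(f)$ were too large, the first two estimates would make these means almost constant on average, contradicting the third.

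The paper has two parts. Part 1 fixes the notation in Section \ref{sect:setup} and proves Theorems \ref{theo:variance} and \ref{theo:power} in Section \ref{sect:spectral}. In Part 2, Section \ref{sect:cusp} treats the behavior near a cusp, Section \ref{sect:proof} proves Theorem \ref{theo:valence}, and Section \ref{sect:Hecke} deduces Theorems \ref{theo:Hecke} and \ref{theo:adelic}.

We note two limitations. The method is archimedean, so unlike \cite{Ta} and \cite{BP} we obtain no statement modulo a given prime. Also, we do not determine the best constant in Theorem \ref{theo:valence}; we only show that it lies between $1$ and $C_n$.

\part{Eisenstein series and the Petersson norm}

\section{Basic set-up and two reductions}\label{sect:setup}

We refer to \cite{Fr} and \cite{vdG} for the standard facts in this section. For a holomorphic function $f$ on $\HH^n$ and $\sigma=\left(\begin{smallmatrix}a&b\\c&d\end{smallmatrix}\right)\in\GL_2^+(F)$, put
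$$
\|f\|(z)=|f(z)|\prod_jy_j^{k_j/2},\qquad
(f|\sigma)(z)=f(\sigma z)\prod_j\frac{(\det\sigma_j)^{k_j/2}}{(c_jz_j+d_j)^{k_j}},
$$
with any choice of branches. Then $\|f|\sigma\|(z)=\|f\|(\sigma z)$. We call $f$ a modular form of weight $k$ for $\Gamma$ if $\|f\|$ is $\Gamma$-invariant and every $f|\sigma$ has an absolutely convergent expansion
$$
(f|\sigma)(z)=\sum_\nu a_\sigma(\nu)e^{2\pi i(\nu_1z_1+\dots+\nu_nz_n)},
$$
where $\nu$ runs over $0$ and the totally positive elements of some lattice in $F$. By the Koecher principle, this includes the usual forms of integral or half-integral weight with character. If all constant terms vanish, $f$ is a cusp form, and then $\|f\|$ tends to $0$ at infinity in $X$.

For each of the finitely many cusps $c$ of $X$, choose $\sigma_c\in\GL_2^+(F)$ such that $\sigma_c\infty$ represents $c$. Let $\Gamma_c$ be the stabilizer of $\sigma_c\infty$, and write $a_c=a_{\sigma_c}$. The group $\sigma_c^{-1}\Gamma_c\sigma_c$ consists of maps $z\mapsto\varepsilon z+b$. The $\varepsilon$ which occur form a subgroup $U_c$ of finite index in the totally positive units, and the translations form a lattice $M_c$. Each such map multiplies $|f|\sigma_c|$, and hence $f|\sigma_c$, by a constant. So
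$$
S_c(f)=\{\nu:a_c(\nu)\ne0\}
$$
is stable under $U_c$. Composing $\sigma_c$ with $z\mapsto az+b$ replaces $\Omega_c(f)$ by $a\Omega_c(f)$ and $M_c$ by $a^{-1}M_c$. Thus $\ord_c(f)$ does not depend on $\sigma_c$.

On $Y_c=U_c\backslash\R_{>0}^n$ we use the measure
\begin{equation}\label{eq:muc}
d\mu_c=\vol(\R^n/M_c)\prod_j\frac{dy_j}{y_j^2}.
\end{equation}
We identify $U_c$-stable sets with their images in $Y_c$. For such a set $W$, the number $\mu_c(W)$ is the volume of $\{z:y\in W\}$ modulo $\sigma_c^{-1}\Gamma_c\sigma_c$. The substitution $\xi_j=1/y_j$ gives
\begin{equation}\label{eq:horoball}
\mu_c\{y:\Nm y\ge T\}=w_c/T .
\end{equation}
For $\varphi=(\varphi_c)$ with $\varphi_c\in L^1(Y_c,\mu_c)$, let
\begin{equation}\label{eq:incomplete}
E_\varphi(z)=\sum_c\sum_{\gamma\in\Gamma_c\backslash\Gamma}\varphi_c\big(\Im(\sigma_c^{-1}\gamma z)\big).
\end{equation}
The series converges in $L^1(X)$, with norm at most $\sum_c\|\varphi_c\|_1$. For a function $G$ on $X$, let $G_c(y)$ be the mean of $G(\sigma_c(x+iy))$ over $x\in\R^n/M_c$. If $G$ is bounded, unfolding gives
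\begin{equation}\label{eq:unfold}
\int_XG\,E_\varphi\,d\mu=\sum_c\int_{Y_c}G_c\,\varphi_c\,d\mu_c .
\end{equation}

\begin{lemma}\label{lem:order}
Let $f\ne0$ be a modular form of weight $k$, and let
$$
B_c=\Big\{y\in\R^n_{>0}:\ 4\pi\sum_j\frac{\nu_jy_j}{k_j}\ge n\ \text{ for all }\nu\in S_c(f)\Big\}.
$$
Then $B_c$ is closed and $U_c$-stable, $\mu_c(B_c)$ is finite, and
$$
\ord_c(f)=\frac{k_1\cdots k_n}{(4\pi)^n}\,\mu_c(B_c).
$$
\end{lemma}

\begin{proof}
The set $B_c$ is defined by a $U_c$-stable family of closed conditions. The substitution $\xi_j=k_j/(4\pi y_j)$ carries $B_c$ onto $\Omega_c(f)$ and gives the formula. If $0\in S_c(f)$, then $B_c$ is empty. Otherwise fix $\nu\in S_c(f)$. By Dirichlet's unit theorem there is a constant $K$ such that every $y$ admits an $\varepsilon\in U_c$ with $4\pi\sum_j\varepsilon_j\nu_jy_j/k_j\le K(\Nm y)^{1/n}$. So $\Nm y\ge(n/K)^n$ on $B_c$, and (\ref{eq:horoball}) applies.
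\end{proof}

\begin{lemma}\label{lem:reduction}
It suffices to prove Theorem \ref{theo:valence} when $\Gamma=\Gamma(q)$ with $q\ge3$ and $f$ is a cusp form.
\end{lemma}

\begin{proof}
Let $\Gamma'\subset\Gamma$ have finite index. The cusps of $\Gamma'$ above $c$ correspond to the double cosets $\Gamma'\gamma\Gamma_c$, and we may move them to infinity by $\gamma\sigma_c$. Since $f|\gamma\sigma_c$ is a constant multiple of $f|\sigma_c$, the set $B_c$ does not change. Its measure is multiplied by $[\Gamma_c:\Gamma_c\cap\gamma^{-1}\Gamma'\gamma]$, and these indices add up to $[\Gamma:\Gamma']$. So passing to $\Gamma'$ multiplies both sides of the inequality by $[\Gamma:\Gamma']$. As $F$ is totally real and $n\ge2$, every subgroup of finite index in $\SL_2(\OO)$ is a congruence subgroup \cite{Se}. Hence we can take $\Gamma'=\Gamma(q)$.

Next fix a non-zero cusp form $g$ for $\Gamma$, of weight $l$ say. For $r\ge1$, the product $f^rg$ is a non-zero cusp form of weight $rk+l$. Each of its exponents at $c$ is the sum of $r$ elements of $S_c(f)$ and a totally positive number. Hence $\Omega_c(f^rg)\supset r\,\Omega_c(f)$, and the theorem for cusp forms gives
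$$
r^n\sum_c\ord_c(f)\le C_n\,d_{rk+l}(\Gamma).
$$
Divide by $r^n$ and let $r\to\infty$.
\end{proof}

\section{Two spectral estimates}\label{sect:spectral}

In this section $\Gamma=\Gamma(q)$ with $q\ge3$, so that $X$ is a connected manifold. Put $V=\vol(X)$. Let $\Delta_j=y_j^2(\partial_{x_j}^2+\partial_{y_j}^2)$, and let $\nabla_j$ be the hyperbolic gradient in the variable $z_j$.

\subsection{Review of the spectral decomposition}
All the groups $U_c$ are equal to $U=\{\varepsilon^2:\varepsilon\in\OO^\times,\ \varepsilon\equiv1\bmod q\}$. Let $\mathbb T$ be the quotient of $U\backslash\R_{>0}^n$ by the diagonal $\R_{>0}$. It is a compact torus, with Haar probability measure $d\theta$. The norm $N=\Nm y$ and the projection to $\mathbb T$ identify $Y_c$ with $\R_{>0}\times\mathbb T$, and by (\ref{eq:horoball})
$$
d\mu_c=w_cN^{-2}\,dN\,d\theta .
$$
On vectors $a=(a_c)$ indexed by the cusps we use the inner product $\langle a,b\rangle=\sum_cw_ca_c\overline{b_c}$. For a character $\chi$ of $\mathbb T$ and $\Re s>1$, let $E(z,s,\chi,a)$ be the series (\ref{eq:incomplete}) formed with $\varphi_c=a_cN^s\chi$. It converges absolutely, and its constant term at $c$ is
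$$
a_cN^s\chi+\big(\Phi(s,\chi)a\big)_cN^{1-s}\overline\chi ,
$$
where $\Phi(s,\chi)$ is the scattering matrix. We use the following known results.

\begin{enumerate}
\item[(S1)] The matrix $\Phi(s,\chi)$ extends holomorphically to $\Re s\ge\frac12$, except for a simple pole at $s=1$ when $\chi=1$. The residue of $E(z,s,1,a)$ at $s=1$ is the constant $V^{-1}\sum_cw_ca_c$. For each $\chi$, the matrix is bounded on $\frac12\le\Re s\le2$, $|\Im s|\ge1$, and it is unitary on $\Re s=\frac12$.

\item[(S2)] The space $L^2(X)$ is the orthogonal sum of the constants, the space of Maass cusp forms, and the continuous spectrum given by the series $E(z,s,\chi,a)$ with $\Re s=\frac12$.

\item[(S3)] For each $j$, the eigenvalues of $-\Delta_j$ on Maass cusp forms are at least $\frac3{16}$.
\end{enumerate}

The first two statements are the spectral decomposition for $\GL_2$ over $F$, restricted to one connected component; see \cite[Sections 3--5]{GJ}, and \cite{Ef} for the classical language. There are no further poles because the residual spectrum of $\GL_2$ consists of characters of the determinant. Statement (S3) follows from the bound $\frac14-(\frac7{64})^2$ of \cite[Theorem 1]{BB}, which holds at each real place of every number field.

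On $\Re s=\frac12$ we have $N^s\chi=\prod_jy_j^{1/2+it_j}$ with real $t_j$. So $-\Delta_j\ge\frac14$ on the continuous spectrum. By (S2) and (S3), every real valued smooth function $G$ of compact support on $X$ satisfies
\begin{equation}\label{eq:gap}
\int_X|\nabla_jG|^2d\mu\ge\frac3{16}\Big(\int_XG^2d\mu-\frac1V\Big(\int_XG\,d\mu\Big)^2\Big)
\end{equation}
for each $j$. By smoothing, this also holds for Lipschitz functions of compact support.

\subsection{Proof of Theorem \ref{theo:variance}}
Suppose first that each $\varphi_c$ is a finite sum of functions $\eta(N)\chi$ with $\eta\in C_c^\infty(\R_{>0})$. Define the vector $\widehat\varphi(s,\chi)$ by
$$
\widehat\varphi_c(s,\chi)=\frac1{w_c}\int_{Y_c}\varphi_c\,N^{1-s}\,\overline\chi\,d\mu_c .
$$
It is entire in $s$, decays rapidly in vertical strips, and vanishes for all but finitely many $\chi$. Mellin inversion and Plancherel's formula give
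\begin{align}
E_\varphi(z)&=\sum_\chi\frac1{2\pi i}\int_{\Re s=2}E\big(z,s,\chi,\widehat\varphi(s,\chi)\big)\,ds,\notag\\
\sum_c\int|\varphi_c|^2d\mu_c&=\sum_\chi\frac1{2\pi}\int_\R\big|\widehat\varphi(\tfrac12+it,\chi)\big|^2dt,\label{eq:Plancherel}
\end{align}
where $|a|^2=\langle a,a\rangle$. The function $E_\varphi$ is bounded. Unfolding one factor by (\ref{eq:unfold}) and inserting the constant terms of the other, we get
$$
\int_X|E_\varphi|^2d\mu=\sum_c\int|\varphi_c|^2d\mu_c+\sum_\chi\frac1{2\pi i}\int_{\Re s=2}\big\langle\Phi(s,\chi)\widehat\varphi(s,\chi),\widehat\varphi(\bar s,\overline\chi)\big\rangle\,ds .
$$
Move the contour to $\Re s=\frac12$, using (S1). The pole at $s=1$ contributes
$$
\frac1V\Big|\sum_cw_c\widehat\varphi_c(1,1)\Big|^2=\frac1V\Big|\sum_c\int\varphi_c\,d\mu_c\Big|^2 .
$$
On the new line $\Phi$ is unitary. By the Cauchy--Schwarz inequality and (\ref{eq:Plancherel}), the remaining sum of integrals is at most $\sum_c\int|\varphi_c|^2d\mu_c$ in absolute value. This proves the theorem for such $\varphi$.

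A general $\varphi$ is a limit of such functions in $L^1$ and $L^2$ simultaneously. The corresponding series converge to $E_\varphi$ in $L^1(X)$, hence almost everywhere along a subsequence. Fatou's lemma finishes the proof. \qed

\subsection{Proof of Theorem \ref{theo:power}}
We may assume $f\ne0$. Choose $j$ such that $\kappa=k_j$ is the smallest weight, and put $u=\log\|f\|$ and $G=e^{\alpha u}$. Where $f\ne0$, the function $\log|f|$ is harmonic in $z_j$, so $\Delta_ju=-\kappa/2$.

For $m\in\R$, the set $\{u\ge m\}$ is compact in $X$ and contains no zero of $f$. Write $x_+=\max(x,0)$. The functions
$$
G^{(m)}=(e^{\alpha u}-e^{\alpha m})_+,\qquad H^{(m)}=\frac\alpha2\,(e^{2\alpha u}-e^{2\alpha m})_+
$$
are Lipschitz and supported in this set. Almost everywhere we have $|\nabla_jG^{(m)}|^2=\nabla_jH^{(m)}\cdot\nabla_ju$. Integration by parts gives
$$
\int_X|\nabla_jG^{(m)}|^2d\mu=\frac\kappa2\int_XH^{(m)}d\mu\le\frac{\alpha\kappa}4\int_XG^2d\mu=\frac3{32}\int_XG^2d\mu .
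$$
Apply (\ref{eq:gap}) to $G^{(m)}$ and let $m\to-\infty$. Since $G^{(m)}\to G$ uniformly,
$$
\int_XG^2d\mu-\frac1V\Big(\int_XG\,d\mu\Big)^2\le\frac12\int_XG^2d\mu ,
$$
which is the assertion. \qed

\part{The valence inequality and the Hecke bound}

\section{Behavior of the Petersson norm near a cusp}\label{sect:cusp}

Let $f\ne0$ be a cusp form of weight $k$, and let $B_c$ be as in Lemma \ref{lem:order}. Put
$$
\kappa=\min_jk_j,\qquad\rho=\sum_j\frac\kappa{k_j}\in[1,n].
$$

\begin{proposition}\label{prop:decay}
Let $\alpha,t>0$ and $G=\|f\|^\alpha$. Define $\lambda\in\R^n_{>0}$ by $\lambda_j=1+t\kappa/k_j$. Then for every $y\in B_c$,
$$
G_c(\lambda y)\le\exp\Big(-\frac{\alpha\kappa\rho\,t^2}{4(1+t)}\Big)\,G_c(y).
$$
\end{proposition}

\begin{proof}
Write $f_c=f|\sigma_c$. Put $t_j=t\kappa/k_j\le t$ and $v_j=t_jy_j$, so that $\lambda y=y+v$. Since $y\in B_c$, every $\nu\in S_c(f)$ satisfies
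$$
2\pi\sum_j\nu_jv_j\ge\beta,\qquad\text{where }\ \beta=\frac{t\kappa n}2=\sum_j\frac{k_jt_j}2 .
$$
Fix $x\in\R^n$ and consider
$$
p(\zeta)=e^{-i\beta\zeta}f_c(x+iy+\zeta v).
$$
This function is holomorphic near the closed upper half-plane. By the last inequality it is bounded there by $\sum_\nu|a_c(\nu)|e^{-2\pi\sum_j\nu_jy_j}$. So $|p|^\alpha$ is bounded, continuous and subharmonic, and it is majorized by its Poisson integral. At $\zeta=i$ this reads
$$
e^{\alpha\beta}|f_c(x+i\lambda y)|^\alpha\le\int_\R|f_c(x+sv+iy)|^\alpha\frac{ds}{\pi(1+s^2)} .
$$
Average over $x\in\R^n/M_c$, which removes the shift by $sv$, and multiply by $\prod_j(\lambda_jy_j)^{\alpha k_j/2}$. We obtain
$$
G_c(\lambda y)\le\exp\Big(-\alpha\sum_j\frac{k_j}2\big(t_j-\log(1+t_j)\big)\Big)G_c(y).
$$
Finally,
$$
t_j-\log(1+t_j)=\int_0^{t_j}\frac{s\,ds}{1+s}\ge\frac{t_j^2}{2(1+t)},\qquad\sum_jk_jt_j^2=\kappa\rho\,t^2 . \qedhere
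$$
\end{proof}

\section{The proof of Theorem \ref{theo:valence}}\label{sect:proof}

By Lemma \ref{lem:reduction}, we may assume that $\Gamma=\Gamma(q)$ and that $f$ is a cusp form. We keep the notation of Section \ref{sect:cusp}, and put $V=\vol(X)$ and
$$
\alpha=\frac3{8\kappa},\qquad G=\|f\|^\alpha,\qquad m=\frac1V\int_XG\,d\mu>0 .
$$
By Lemma \ref{lem:order}, the quantity to be bounded is the finite number
$$
A=\frac1{d_k(\Gamma)}\sum_c\ord_c(f)=\frac1V\sum_c\mu_c(B_c).
$$
We may assume $A>0$.

{\bf Step 1: Integrals of $G$ over cusp regions.}
Let $\varphi_c$ be the characteristic function of a measurable set $W_c\subset Y_c$, and suppose that $\sum_c\mu_c(W_c)=aV$ is finite. Work with the probability measure $\mu/V$ on $X$. By (\ref{eq:unfold}) and Theorem \ref{theo:variance}, $E_\varphi$ has mean $a$ and variance at most $2a$. By Theorem \ref{theo:power}, $G$ has variance at most $m^2$. The covariance of the two is therefore at most $m\sqrt{2a}$ in absolute value. By (\ref{eq:unfold}), this means
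\begin{equation}\label{eq:mean}
\Big|\frac1V\sum_c\int_{W_c}G_c\,d\mu_c-ma\Big|\le m\sqrt{2a}.
\end{equation}

{\bf Step 2: Comparison of two regions.}
Apply Proposition \ref{prop:decay} with $t=4/\rho$. The factor in that proposition becomes $e^{-\delta}$, and $\Lambda=\Nm\lambda$ is bounded:
$$
\delta=\frac3{2(\rho+4)},\qquad\Lambda\le e^{t\rho}=e^4 .
$$
Multiplication by $\lambda$ is a bijection of $Y_c$ which divides $\mu_c$-measure by $\Lambda$. So
$$
\int_{\lambda B_c}G_c\,d\mu_c=\frac1\Lambda\int_{B_c}G_c(\lambda y)\,d\mu_c(y)\le\frac{e^{-\delta}}\Lambda\int_{B_c}G_c\,d\mu_c .
$$
Sum over $c$ and apply (\ref{eq:mean}) on both sides, with $a=A/\Lambda$ on the left and $a=A$ on the right. This gives
\begin{equation}\label{eq:key}
\frac A\Lambda-\sqrt{\frac{2A}\Lambda}\le\frac{e^{-\delta}}\Lambda\big(A+\sqrt{2A}\big).
\end{equation}

{\bf Step 3: Conclusion.}
Put $b=\sqrt{2/A}$ and multiply (\ref{eq:key}) by $\Lambda/A$. Since $\sqrt\Lambda\le e^2$ and $e^{-\delta}\le1/(1+\delta)$, we find
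$$
(1+\delta)(1-e^2b)\le1+b ,
$$
that is, $\delta\le b(1+e^2+e^2\delta)$. As $e^2<7.4$,
$$
\frac1b\le\frac{1+e^2}\delta+e^2<5.6(\rho+4)+7.4<5.6(\rho+6).
$$
Therefore $A=2/b^2<64(\rho+6)^2\le C_n$. \qed

\begin{remark}
Theorem \ref{theo:valence} also applies to sets of exponents which are not defined by the norm, such as those cut out by trace inequalities in \cite{BP}. Let $W\subset\R^n_{>0}$ be measurable, $U_c$-stable, and stable under decreasing coordinates. Suppose that a cusp form $f\ne0$ has no exponent in $W$. If $\xi\in W$ and $\nu\in S_c(f)$, then $\nu_j>\xi_j$ for some $j$. So $n^{-1}W\subset\Omega_c(f)$, and
$$
\vol(\R^n/M_c)\vol(U_c\backslash W)\le n^nC_n\,d_k(\Gamma).
$$
\end{remark}

\section{The Hecke bound}\label{sect:Hecke}

\subsection{Proof of Theorem \ref{theo:Hecke}}
(1) Suppose $f\ne0$ satisfies the hypothesis. The norms of the elements of a lattice in $F$ form a discrete set. So $T=\min\{\Nm\nu:\nu\in S_c(f)\}$ exists, and $T>C_nd_k(\Gamma)/w_c$. If $\Nm\xi\le T$ and $\nu\in S_c(f)$, the inequality of arithmetic and geometric means gives
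$$
\sum_j\frac{\nu_j}{\xi_j}\ge n\Big(\frac{\Nm\nu}{\Nm\xi}\Big)^{1/n}\ge n .
$$
Thus $\Omega_c(f)$ contains $\{\Nm\xi\le T\}$, and $\ord_c(f)\ge w_cT>C_nd_k(\Gamma)$. This contradicts Theorem \ref{theo:valence}.

(2) Let $S_k(\Gamma)$ be the space of cusp forms with trivial multiplier. By Shimizu's formula \cite{Sz}, $\dim S_k(\Gamma)\sim d_k(\Gamma)$ as the even parallel weight $k$ tends to infinity. The exponents at $c$ of such forms lie in the dual lattice $M_c^\vee$, which has covolume $\vol(\R^n/M_c)^{-1}$. Coefficients in one $U_c$-orbit vanish together. Counting lattice points in the dilates of a bounded fundamental domain for $U_c$ in $\{\Nm\xi\le1\}$ shows that the number of orbits of totally positive elements of $M_c^\vee$ of norm at most $T$ is asymptotic to $w_cT$. So the required vanishing amounts to $(1-\epsilon+o(1))d_k(\Gamma)$ linear conditions, where we may assume $\epsilon<1$. For large $k$ they have a non-zero solution. \qed

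\subsection{Proof of Theorem \ref{theo:adelic}}
We recall the description in \cite[Section 2]{Sh}. Let $\fd$ be the different, and let $\ft$ run over representatives of the narrow ideal classes. A form $\mathbf f$ is a tuple of cusp forms $f_\ft$, and $\|f_\ft\|$ is invariant under the image $\Gamma_\ft$ in $\PGL_2^+(F)$ of
$$
\Big\{\begin{pmatrix}a&b\\c&d\end{pmatrix}\in\GL_2^+(F):\ a,d\in\OO,\ b\in\ft^{-1}\fd^{-1},\ c\in\fn\ft\fd,\ ad-bc\in\OO^\times\Big\}.
$$
The exponents of $f_\ft$ at $\infty$ are totally positive elements $\nu\in\ft$. The $\nu$-th coefficient is a non-zero multiple of $c(\nu\ft^{-1},\mathbf f)$.

Let $e_0$ be the index of $(\OO^\times)^2$ in the group $\OO^\times_+$ of totally positive units. At the cusp $\infty$ of $\Gamma_\ft$ we have $U_\infty=\OO_+^\times$, whose regulator is $2^{n-1}R/e_0$, and $M_\infty=\ft^{-1}\fd^{-1}$, whose covolume is $(\Nm\ft\sqrt D)^{-1}$. The volume of $U_\infty\backslash\{\Nm\xi\le1\}$ equals the regulator of $U_\infty$. Together with Siegel's volume formula \cite[Chapter IV]{vdG}, this gives
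$$
w_\infty=\frac{2^{n-1}R}{e_0\Nm\ft\,\sqrt D},\qquad
\vol(\Gamma_\ft\backslash\HH^n)=\frac{2(2\pi)^n|\zeta_F(-1)|\,\iota(\fn)}{e_0}.
$$
Hence $C_nd_k(\Gamma_\ft)/w_\infty=B\Nm\ft$. If $c(\fm,\mathbf f)=0$ for all $\Nm\fm\le B$, then every $f_\ft$ vanishes by Theorem \ref{theo:Hecke}(1). This proves the first claim.

The Hecke algebra $\mathcal T$ is the span of all the $T(\fm)$ on $S_k(\fn,\psi)$. It is commutative, and $c(\OO,T(\fm)\mathbf f)$ is a non-zero multiple of $c(\fm,\mathbf f)$. So $(T,\mathbf f)\mapsto c(\OO,T\mathbf f)$ is a perfect pairing between $\mathcal T$ and $S_k(\fn,\psi)$. By the first claim, no non-zero form is orthogonal to all $T(\fm)$ with $\Nm\fm\le B$. These operators therefore span $\mathcal T$.

It remains to count ideals, and we may assume $B\ge1$. We have
$$
\#\{\fm:\Nm\fm\le B\}\le e\sum_\fm e^{-\Nm\fm/B}=\frac e{2\pi i}\int_{\Re s=2}\Gamma(s)\zeta_F(s)B^s\,ds .
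$$
Move the contour to $\Re s=-\frac12$. There is no pole at $s=0$, since $\zeta_F(0)=0$ for $n\ge2$. On the new line the functional equation gives $\zeta_F(s)\ll_nD(1+|s|)^n$, so the new integral is $O_n(D)$. By the class number formula, the residue at $s=1$ is
$$
\frac{2^{n-1}hR}{\sqrt D}\,B=C_n\,2^{1-n}h\,|\zeta_F(-1)|\,k_1\cdots k_n\,\iota(\fn).
$$
Since $|\zeta_F(-1)|=(2\pi^2)^{-n}D^{3/2}\zeta_F(2)\le12^{-n}D^{3/2}$, the last claim follows. \qed

\end{document}
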